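\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nthm}{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HC}{\mathbf{H}^m_{\mathbb{C}}}
\newcommand{\HR}{\mathbf{H}^2_{\mathbb{R}}}
\DeclareMathOperator{\PU}{PU}

\title{Large critical exponents in complex hyperbolic space\\ via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Dey and Liu: for $m=2,3$, the critical exponents of finitely generated discrete subgroups of $\PU(m,1)$ accumulate at $2m$ from below. Both of the required estimates come from Green's formula, applied to test functions built from one harmonic function.
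\end{abstract}

\section{Introduction}

The critical exponent $\delta_\Ga$ of a discrete isometry group $\Ga$ of a rank one symmetric space is the exponential growth rate of its orbits. It is largest when $\Ga$ is a lattice, and one may ask how closely the other groups can approach this maximum. In the presence of Property (T), they stay a definite distance away \cite{Corlette}:

\begin{nthm}[Corlette]
Let $\Ga$ be a discrete isometry group, not a lattice, of the quaternionic hyperbolic $m$-space ($m\ge2$) or of the Cayley plane. Then $\delta_\Ga\le 4m$ or $\delta_\Ga\le16$, respectively, whereas lattices have exponents $4m+2$ and $22$.
\end{nthm}

Real hyperbolic spaces have no such gap; see \cite[\S1]{DL} for the history. For the complex hyperbolic space $\HC$, where the maximum is $2m$, Dey and Liu \cite{DL} proved the following.

\begin{maintheorem}[Dey--Liu]\label{mainthm}
For $m\in\{2,3\}$, there are finitely generated discrete subgroups $\Ga_1,\Ga_2,\dots$ of $\PU(m,1)$ satisfying
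\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $\delta_{\Ga_n}<2m$ for every $n$, and
\item $\delta_{\Ga_n}\to 2m$ as $n\to\infty$.
\end{enumerate}
\end{maintheorem}

Their proof starts from the examples of Livn\'e and Deraux of compact complex hyperbolic manifolds $M$ that map holomorphically onto a hyperbolic Riemann surface $S$. They use theorems of Siu--Beauville and Catanese to make the fibers connected and the kernel of $\pi_1(M)\to\pi_1(S)$ finitely generated, and then pull back long pieces of an infinite cyclic cover of $S$. For the resulting covers of $M$, the bottom of the spectrum $\lambda_0$ is small by Buser's inequality. It is positive by the corresponding theorem for Fuchsian groups and the quasi-isometry invariance of the condition $\lambda_0>0$. Finally, the Elstrodt--Patterson--Sullivan--Corlette formula converts $\lambda_0$ into a critical exponent.

The purpose of this article is to give a simpler proof. From \cite{DL} we keep the starting examples and the idea of using a cyclic cover, but we need none of the other results just listed, and no spectral theory. We let $N$ be the kernel of $\pi_1(M)\to\pi_1(S)\to\Z$ and set
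\[
 \Ga_n=\langle\,\nu\in N : d(x_0,\nu x_0)\le n\,\rangle .
\]
This group is finitely generated by definition, so the fibers of $M\to S$ play no role. We then show directly that
\[
 2m-C/n^2\le\delta_{\Ga_n}<2m .
\]
The tools are Green's formula, the Hodge theorem for functions and $1$-forms on a compact manifold, and the decomposition of a hyperbolic surface into its core and funnels.

Several of the underlying ideas are classical. The use of positive superharmonic functions to study critical exponents follows Sullivan \cite{Sullivan87}, and Lemma~\ref{lem:green} below is a crude, easily proved substitute for the formula relating $\lambda_0$ and $\delta$. Approximating the exponent of a group by those of its finitely generated subgroups also goes back to Sullivan \cite{Sullivan79}; see \cite[\S4.2]{CLWY} for a general form. One could combine this with the amenability criterion of Coulon--Dal'Bo--Sambusetti \cite{CDS}, which extends work of Brooks \cite{Brooks}, to see that our groups satisfy (i) and (ii). We do not use these deeper results.

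\section{Preliminaries}

We normalize the sectional curvature of $X=\HC$ to range over $[-4,-1]$, fix a point $x_0\in X$, and write $r=d(x_0,\cdot)$. The critical exponent $\delta_H$ of a discrete group $H<\PU(m,1)$ is the infimum of those $s\ge0$ for which
\[
 P(s)=\sum_{\ga\in H}e^{-s\,d(x_0,\ga x_0)}
\]
is finite. In polar coordinates at $x_0$, the volume element of $X$ is $A(r)\,dr\,d\omega$, where $d\omega$ is the round probability measure on the unit tangent sphere and $A(r)$ is a constant multiple of $\sinh^{2m-1}r\,\cosh r$; see \cite{Goldman}. Our sign convention is $\Delta=\operatorname{div}\nabla$.

\begin{lemma}\label{lem:green}
Let $H<\PU(m,1)$ be discrete, let $0<\sigma\le m$, and let $f\ge0$ be an $H$-invariant $C^2$ function on $X$ with $f(x_0)>0$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $\Delta f\le-2m\sigma f$, then $\delta_H\le 2m-\sigma$.
\item If $\Delta f\ge-m\sigma f$ and $f$ vanishes outside $H\cdot B$ for some ball $B$ centered at $x_0$, then $\delta_H\ge 2m-\sigma$.
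\end{enumerate}
\end{lemma}

\begin{proof}
The smooth radial function $w=(\cosh r)^{-\sigma}$ satisfies
\[
 \Delta w=w''+\frac{A'}{A}w'=-\sigma(2m-\sigma\tanh^2r)\,w,
 \qquad\text{so}\qquad -2m\sigma w\le\Delta w\le-m\sigma w .
\]
Let $F(r)$ be the mean of $f$ over the sphere of radius $r$ about $x_0$. Green's formula gives
\[
 A\,w^2\,(F/w)'=A\,(wF'-Fw')=\int_{B(x_0,r)}(w\Delta f-f\Delta w).
\]
The integrand is nonpositive in case (a) and nonnegative in case (b). Hence $F\le f(x_0)w$ in case (a), and $F\ge f(x_0)w$ in case (b). Since $wA$ is comparable to $e^{(2m-\sigma)r}$ for $r\ge1$, the integral
\[
 I(s)=\int_Xfe^{-sr}=\int_0^\infty F(r)A(r)e^{-sr}\,dr
\]
is finite for $s>2m-\sigma$ in case (a), and infinite for $s=2m-\sigma$ in case (b).

For a fixed ball $B$ centered at $x_0$, the invariance of $f$ shows that $P(s)$ is comparable to $\sum_{\ga\in H}\int_{\ga B}fe^{-sr}$. The balls $\ga B$ have bounded overlap, so this sum is finite whenever $I(s)$ is. This proves (a). In case (b) they cover $\{f>0\}$, so the sum is at least $I(s)$. This proves (b).
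\end{proof}

\section{Main construction}\label{sec:construction}

Let $M=X/\Ga$ be a compact complex hyperbolic manifold with a non-constant holomorphic map $\psi$ to a compact Riemann surface $S=\HR/\Sigma$ of genus at least $2$. We give $\HR$ curvature $-1$ and lift $\psi$ to a map $\Psi:X\to\HR$, equivariant with respect to $\psi_*:\Ga\to\Sigma$. Because $X$ is K\"ahler and $\Psi$ is holomorphic, the chain rule gives, for every smooth function $h$ on $\HR$,
\begin{equation}\label{eqn:chain}
 \Delta(h\circ\Psi)=E\cdot(\Delta h)\circ\Psi,
 \qquad
 |\nabla(h\circ\Psi)|^2=E\cdot|\nabla h|^2\circ\Psi .
\end{equation}
Here $E=\frac12\|d\Psi\|^2$ is $\Ga$-invariant, hence bounded.

Choose a nonzero harmonic $1$-form on $S$ with integer periods. Its lift to $\HR$ is $du$, where $u$ is a non-constant harmonic function with bounded gradient, and $u\circ g=u+\chi_S(g)$ for a homomorphism $\chi_S:\Sigma\to\Z$. Put $U=u\circ\Psi$ and $\chi=\chi_S\circ\psi_*$, and add a constant to $u$ so that $U(x_0)=0$. Then
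\[
 \Delta U=0,\qquad U\circ\ga=U+\chi(\ga)\quad(\ga\in\Ga),\qquad b:=\sup|\nabla U|<\infty .
\]
Moreover, $U$ is non-constant, since $\Psi$ is an open map and $u$ is not constant on any nonempty open set. Define
\begin{equation}\label{eqn:groups}
 N=\ker\chi
 \qquad\text{and}\qquad
 \Ga_n=\langle\,\nu\in N: d(x_0,\nu x_0)\le n\,\rangle .
\end{equation}

\begin{lemma}\label{lem:lower}
There is a constant $C$ such that $\delta_{\Ga_n}\ge 2m-C/n^2$ for all large $n$.
\end{lemma}

\begin{proof}
Pick $\tau\in\Ga$ such that $\chi(\tau)$ generates $\chi(\Ga)$, and let $D=\operatorname{diam}M$. Each $x\in X$ is within $D$ of a point $\ga x_0$, $\ga\in\Ga$, and we can write $\ga=\nu\tau^j$ with $\nu\in N$ and $|j|\le|\chi(\ga)|\le|U(x)|+bD$. Thus
\[
 d(x,Nx_0)\le D+\big(|U(x)|+bD\big)\,d(x_0,\tau x_0).
\]
Let $B$ be the open ball of radius $n/2$ about $x_0$. By this estimate, there is a constant $\kappa>0$ such that, for all large $n$, the closed set $Z=\{|\kappa U/n|\le\pi/2\}$ lies in $N\cdot B$.

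If $\ga\in\Ga_n$, $\nu\in N$ and $\ga B$ meets $\nu B$, then $\ga^{-1}\nu$ is one of the generators in \eqref{eqn:groups}, so $\nu\in\Ga_n$. Hence $Z$ is covered by the two \emph{disjoint} open sets $\Ga_n\cdot B$ and $(N\setminus\Ga_n)\cdot B$.

Let $\theta(t)=\cos^3t$ for $|t|\le\pi/2$, and $\theta(t)=0$ otherwise. This function is $C^2$ and satisfies $\theta''\ge-3\theta$. Define a $\Ga_n$-invariant function, with $f(x_0)=1$, by
\[
 f=\theta(\kappa U/n)\ \text{ on }\Ga_n\cdot B,\qquad f=0\ \text{ elsewhere}.
\]
It vanishes on the open set $(X\setminus Z)\cup(N\setminus\Ga_n)\cdot B$, which contains the complement of $\Ga_n\cdot B$, so it is $C^2$. Since $U$ is harmonic, on $\Ga_n\cdot B$ we have
\[
 \Delta f=\frac{\kappa^2}{n^2}\,|\nabla U|^2\,\theta''(\kappa U/n)\ge-\frac{3\kappa^2b^2}{n^2}\,f .
\]
For large $n$, Lemma~\ref{lem:green}(b) therefore applies with $\sigma=3\kappa^2b^2/(mn^2)$.
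\end{proof}

\begin{lemma}\label{lem:upper}
Every finitely generated subgroup $H<N$ has $\delta_H<2m$.
\end{lemma}

\begin{proof}
Choose a finitely generated nonabelian group $L$ with $\psi_*(H)\subset L\subset\ker\chi_S$. Then $u$ descends to the surface $\HR/L$. As $L$ has no parabolic elements, this surface consists of a compact convex core and finitely many funnels. Let $t$ be the distance to the core; the metric on a funnel is $dt^2+\cosh^2t\,dy^2$. Take a smooth convex function $\eta$ with $\eta(t)=0$ for $t\le1/2$ and $\eta'(t)=1$ for $t\ge1$. The smooth function
\[
 v=\eta(t)+\sqrt{1+u^2}
\]
has bounded gradient, and its Laplacian is a sum of nonnegative terms:
\[
 \Delta v=\eta''(t)+\eta'(t)\tanh t+(1+u^2)^{-3/2}\,|\nabla u|^2 .
\]
On $\{t\ge1\}$ the second term is at least $\tanh1$, and on the compact set $\{t\le1\}$ the function $u$ is bounded. Since $|\nabla u|$ is bounded, it follows that $c\,\Delta v\ge|\nabla u|^2$ everywhere, for some $c>0$. Regard $v$ as a function on $\HR$. By \eqref{eqn:chain}, the $H$-invariant function $V=c\,v\circ\Psi$ has bounded gradient and satisfies $\Delta V\ge|\nabla U|^2$.

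The function $|\nabla U|^2$ descends to the compact manifold $M$, where it has mean value $a>0$. So the equation $\Delta k=a-|\nabla U|^2$ has a smooth solution $k$ on $M$. Lifting $k$ to $X$, we obtain an $H$-invariant function $p=V+k$ with bounded gradient and $\Delta p\ge a$. For small $\varepsilon>0$, the function $f=e^{-\varepsilon p}$ then satisfies
\[
 \Delta f=\big(-\varepsilon\Delta p+\varepsilon^2|\nabla p|^2\big)f\le-\frac{\varepsilon a}{2}\,f ,
\]
and Lemma~\ref{lem:green}(a) gives $\delta_H\le 2m-\varepsilon a/(4m)$.
\end{proof}

\section{Proof of the main result}

We use the same examples as \cite[\S4]{DL}.

\begin{theorem}[Livn\'e \cite{Livne}; Deraux {\cite[Theorem 3.1(iv,v)]{Deraux}}]\label{thm:examples}
For $m=2$ and for $m=3$, some compact complex hyperbolic $m$-manifold has a non-constant holomorphic map to a compact Riemann surface of genus at least $2$.
\end{theorem}

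Deraux's examples are maps of orbifolds. Selberg's lemma, applied first to the target and then to the source, gives the statement above.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Apply \S\ref{sec:construction} to a map given by Theorem~\ref{thm:examples}. Since $\Ga$ is discrete, the groups $\Ga_n<\Ga$ in \eqref{eqn:groups} are discrete and their defining generating sets are finite. Lemma~\ref{lem:upper} gives (i), and Lemma~\ref{lem:lower} gives (ii).
\end{proof}

\begin{remark}
As in \cite{DL}, the assumption $m\in\{2,3\}$ enters only through Theorem~\ref{thm:examples}. We do not claim that the groups $\Ga_n$ are convex cocompact, so the argument does not address Yue's conjecture on a gap for such groups (see \cite[\S1]{DL}).
\end{remark}

\begin{thebibliography}{99}\itemsep0em

\bibitem{Brooks} R.~Brooks, \emph{The bottom of the spectrum of a Riemannian covering}, J. Reine Angew. Math. \textbf{357} (1985), 101--114.

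\bibitem{Corlette} K.~Corlette, \emph{Hausdorff dimensions of limit sets I}, Invent. Math. \textbf{102} (1990), 521--541.

\bibitem{CDS} R.~Coulon, F.~Dal'Bo and A.~Sambusetti, \emph{Growth gap in hyperbolic groups and amenability}, Geom. Funct. Anal. \textbf{28} (2018), 1260--1320.

\bibitem{CLWY} R.~Coulon, M.~Louvaris, D.~T.~Wise and G.~Yehuda, \emph{On the growth spectrum of hyperbolic groups}, arXiv:2607.02147 (2026).

\bibitem{Deraux} M.~Deraux, \emph{Forgetful maps between Deligne--Mostow ball quotients}, Geom. Dedicata \textbf{150} (2011), 377--389.

\bibitem{DL} S.~Dey and B.~Liu, \emph{Complex hyperbolic Kleinian groups of large critical exponents}, J. Differential Geom. \textbf{128} (2024), 1027--1036.

\bibitem{Goldman} W.~M.~Goldman, \emph{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem{Livne} R.~Livn\'e, \emph{On certain covers of the universal elliptic curve}, Ph.D. thesis, Harvard University, 1981.

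\bibitem{Sullivan79} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 171--202.

\bibitem{Sullivan87} D.~Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\end{thebibliography}

\end{document}
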